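\documentclass[12pt]{article}
\usepackage{geometry,times,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Cb}{\overline{C}}

\title{On the norm principle for groups of type $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic $0$. We prove the norm principle for every group of type $E_6$ over $k((t))$ which is not defined over $k$, with no hypothesis on $k$ or on the Tits algebras. The remaining groups are reduced to the residue field. We also prove the norm principle for groups of type $E_6$ and $E_7$ over fields of cohomological dimension at most $3$, provided the Tits algebra has index at most $4$. It follows that the theorem of Barquero and Merkurjev extends to groups with components of type $E_6$ over iterated Laurent series fields over any field of $3$-cohomological dimension at most $2$. The case of an arbitrary base field is not settled.
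\end{abstract}

\section{Introduction}

All fields in this paper have characteristic $0$. We are concerned with the following question.

\begin{question}[Norm principle]\label{Q}
Let $f:H\to T$ be a homomorphism from a connected reductive $F$-group to a torus, and let $L/F$ be a finite extension. Is $N_{L/F}\bigl(f(H(L))\bigr)$ contained in $f(H(F))$?
\end{question}

Gille (\cite{Gi97}) and Merkurjev (\cite{Me96}) proved the inclusion for $R$-trivial elements of $H(L)$. Barquero and Merkurjev (\cite{BM}) gave a positive answer when the Dynkin diagram of $H$ has no component $D_n$ ($n\ge4$), $E_6$ or $E_7$. Bhaskhar (\cite{Bh}) deduced from their theorem a positive answer to Serre's injectivity question in types $A$, $B$ and $C$. For groups of type $D_n$ attached to quadratic forms, Bhaskhar, Chernousov and Merkurjev (\cite{BCM}) reduced the question over a complete discretely valued field to the residue field, and Scavia (\cite{Sc}) has since answered it over all fields. For $E_6$ and $E_7$ the answer is positive over number fields (\cite{Gi97}) and in cohomological dimension $2$ (\cite{Gi01}).

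Let $G$ be a simply connected semisimple $F$-group with center $Z$ and adjoint group $\Gb$. Let $\delta:\Gb(L)\to\HH^1(L,Z)$ be the connecting map and put
\[\M(L)=\delta(\Gb(L))=\ker\bigl(\HH^1(L,Z)\to\HH^1(L,G)\bigr).\]
We say that $G$ \textit{satisfies $NP$ over $F$} if $\Cor_{L/F}\M(L)\subseteq\M(F)$ for all finite $L/F$. This implies a positive answer to Question \ref{Q} for every $H$ whose derived subgroup has simply connected cover $G$ (Lemma \ref{translate}). Our main result is the following.

\begin{theorem}\label{main}
Let $k$ be any field of characteristic $0$, let $K=k((t))$ and let $G$ be a simply connected $K$-group of type $E_6$.
\begin{itemize}
\item[(a)] If $G$ is not defined over $k$, then $G$ satisfies $NP$ over $K$.
\item[(b)] If $G=G_0\times_kK$ and $G_0$ satisfies $NP$ over $k$, then $G$ satisfies $NP$ over $K$.
\end{itemize}
\end{theorem}

Part (a) assumes no norm principle over the residue field. The Tits algebra of $G$, by which we mean the algebra attached to a minuscule representation, may have any index.

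In dimension $3$ we compute $\M$ itself. Let $t_G\in\HH^2(F,Z)$ be the Tits class.

\begin{theorem}\label{cd3}
Let $G$ be a simply connected $F$-group of type $E_6$ or $E_7$, let $p$ be the order of its center, and assume $\mathrm{cd}_p(F)\le3$. Assume also one of the following:
\begin{itemize}
\item[(a)] the Tits algebra of $G$ has index at most $4$;
\item[(b)] $\mathrm{cd}_p(F)\le 2$;
\item[(c)] $F$ is the function field of a curve over a $q$-adic field, $q\neq p$.
\end{itemize}
Then $\M(F)=\{c\in\HH^1(F,Z): c\cup t_G=0\}$, and $G$ satisfies $NP$ over $F$.
\end{theorem}

Case (b) is Gille's, and we include it because it starts the induction for the next statement.

\begin{corollary}\label{iterated}
Let $\mathrm{cd}_3(k)\le2$ and $K=k((t_1))\cdots((t_r))$. Then Question \ref{Q} has a positive answer for every reductive $K$-group with no component $D_n$ $(n\ge4)$ or $E_7$.
\end{corollary}

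Here $k$ can be a number field, a local field, or the function field of a real or complex surface. These are partial results. We do not answer Question \ref{Q} for $E_6$ or $E_7$ over an arbitrary field, and we have no analogue of Theorem \ref{main} for $E_7$.

Theorem \ref{cd3} is a short combination of known results on the Rost invariant and on symbols. Theorem \ref{main} is modelled on the statement of \cite{BCM}, and we use Bruhat--Tits theory in the manner of Tits (\cite{Ti90}) and Gille (\cite{Gi00}). The difficulty is that the residual groups are disconnected, so that \cite{BM} does not apply to them. The main case is handled by a corestriction lemma for algebras of degree $3$, which we prove with the Rost invariant of $E_8$. Degree $3$ invariants of $\SL_9/\mu_3$ were studied earlier by Bermudez and Ruozzi (\cite{BR}).

Section 2 collects the results we quote and some reductions. Section 3 proves Theorem \ref{cd3}. Section 4 contains the corestriction lemma, and Section 5 proves Theorem \ref{main} and its corollary.

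\section{Preliminaries}

For a prime $p$, let $F^{(p)}$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group $\Gamma_F$. We call $F$ \textit{$p$-special} if $F=F^{(p)}$. Simple roots are numbered as in Bourbaki, and $0$ is the extra vertex of the extended diagram.

\subsection{Results used}

Let $G$ be simply connected of type $E_6$ or $E_7$, so that $Z$ has order $p=3$ or $2$ and $Z\otimes Z=\mu_p^{\otimes2}$. Over a $p$-special field, $G$ is of inner type and $Z=\mu_p$. We refer to \cite{GMS} for the Rost invariant.

\begin{itemize}
\item[(F1)] If $g\in\Gb(L)$ is $R$-trivial, then $\Cor_{L/F}\delta(g)\in\M(F)$ (\cite{Gi97}, Thm A).
\item[(F2)] The restriction of the Rost invariant of $G$ to $\HH^1(F,Z)$ is $c\mapsto\pm\, c\cup t_G$ (\cite{GQ}).
\item[(F3)] The Rost invariant of a split group of type $E_6$ or $E_7$ has trivial kernel (\cite{Ga}).
\item[(F4)] Let $A$ be a central simple algebra of exponent dividing $p$, and suppose $(a)\cup[A]=0$ in $\HH^3(F,\mu_p^{\otimes2})$. Then $a\in F^{*p}\Nrd(A^*)$ in each of these cases: $A$ has index dividing $p$, or $\mathrm{cd}_p(F)\le2$ (\cite{MS82}); $p=2$ and $A$ has index $4$ (\cite{KLST}); $F$ is the function field of a $q$-adic curve with $q\ne p$ (\cite{PPS}). If $A$ has degree $p$, then $a\in\Nrd(A^*)$.
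\item[(F5)] If $\mu_p\subset F$, then $\HH^3(F,\mathbb Z/p)$ is generated by symbols (\cite{Vo}). If $\alpha$ is a symbol and $(a)\cup\alpha=0$, then $a$ is a product of $p$-th powers and of norms from finite extensions which kill $\alpha$ (\cite{MS10}, Thm 2.1).
\item[(F6)] A torsor under a connected reductive group with components of type $A$ has a rational point if it has a zero-cycle of degree one (\cite{Bh}, Thm 1.2).
\item[(F7)] A simply connected $F$-group of type ${}^3D_4$ with trivial Tits class has an $F$-automorphism which acts with order $3$ on the Dynkin diagram (\cite{GP}, Thm A).
\end{itemize}

\subsection{Lemmata}

The first lemma is standard; compare \cite{BM} and (\cite{Bh}, Section 3).

\begin{lemma}\label{translate}
Let $H$ be a connected reductive $F$-group whose derived subgroup has simply connected cover $G$. Assume that $G$ satisfies $NP$ over $F$. Then Question \ref{Q} has a positive answer for $H$. Moreover, an $H$-torsor with a zero-cycle of degree one is trivial as soon as the induced $\Gb$-torsor is trivial.
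\end{lemma}

\begin{proof}
For the first claim, replace $H$ by a $z$-extension, so that $G\subset H$. It is enough to treat $T=H/G$. Let $\partial:T(L)\to\HH^1(L,Z)$ be the connecting map of $1\to Z\to Z(H)\to T\to1$. An element $\tau\in T(L)$ lifts to $H(L)$ if and only if $\partial\tau\in\M(L)$, and $\partial$ commutes with norms.

For the second claim, the torsor comes from some $a\in\HH^1(F,Z(H))$. The kernel of $\HH^1(L,Z(H))\to\HH^1(L,H)$ is the image of $\M(L)$. So if the torsor has an $L$-point, then $[L:F]\,a$ lies in the image of $\M(F)$. These degrees are coprime, hence $a$ lies in that image.
\end{proof}

Return to types $E_6$ and $E_7$. Let $\N(F)\subseteq\HH^1(F,Z)$ be generated by the groups $\Cor_{L/F}\HH^1(L,Z)$, where $L$ runs over the finite extensions splitting $G$. Let $\R(F)$ be the kernel of $c\mapsto c\cup t_G$.

\begin{lemma}\label{sandwich}
We have $\N(F)\subseteq\M(F)\subseteq\R(F)$. The groups $\N$ and $\R$ are stable under corestriction. A class which lies in $\N$ over $F^{(p)}$ lies in $\N(F)$.
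\end{lemma}

\begin{proof}
If $L$ splits $G$, then $\delta$ is onto over $L$ and $\Gb_L$ is rational. So the two inclusions follow from (F1) and (F2). Stability follows from transitivity of corestriction and from the projection formula. If $c$ lies in $\N$ over $F^{(p)}$, it does so over some $F'$ of finite degree prime to $p$. Then $[F':F]\,c\in\N(F)$, and $pc=0$.
\end{proof}

We call a group $G$ of type $E_6$ \textit{essential over $F$} if $t_G\neq0$ and $G$ is anisotropic over $F^{(3)}$. A group which is essential over a finite extension $L$ is essential over $F$, since $F^{(3)}$ embeds in $L^{(3)}$.

\begin{lemma}\label{inessential}
If $G$ is of type $E_6$ and is not essential over $F$, then $\M(F)=\N(F)$.
\end{lemma}

\begin{proof}
By Lemma \ref{sandwich} we may assume that $F$ is $3$-special.

Suppose $t_G=0$. Then $G$ is the isometry group of the norm $N_J$ of an Albert algebra $J$ (\cite{Ga}), and $\M(F)$ consists of the classes of the multipliers $N_J(g(1))$ of the similitudes $g$. Over a $3$-special field, an Albert algebra is either split or a division algebra. In the first case $G$ is split. In the second, $g(1)$ lies in a cubic subfield $L\subset J$. This field splits $J$, and $N_J(g(1))=N_{L/F}(g(1))$.

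Suppose $G$ is isotropic and not split. A kernel of inner type $D_4$ cannot be anisotropic over $F$. So by \cite{Ti66} the anisotropic kernel is $\SL_1(D)\times\SL_1(D)$, where $D$ has degree $3$ and $[D]=\pm t_G$. Every splitting field of $D$ splits $G$, and (F4) gives $\R(F)\subseteq\N(F)$.
\end{proof}

\section{Norm principle in cohomological dimension $3$}

\begin{lemma}\label{kill}
Let $F$ be $p$-special with $\mathrm{cd}_p(F)\le3$, and let $r\in\HH^3(F,\mathbb Q/\mathbb Z(2))$. Then $F^*/F^{*p}$ is generated by norms from finite extensions which kill $r$.
\end{lemma}

\begin{proof}
For a symbol this is (F5), because $\HH^4(F,\mathbb Z/p)=0$. The hypotheses on $F$ pass to finite extensions and norms are transitive, so we may kill several classes one after another. A class of order $p$ is a sum of symbols, which settles that case. If $r$ has order $p^n$, first kill $p^{n-1}r$ and then use induction on $n$.
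\end{proof}

\begin{proof}[Proof of Theorem \ref{cd3}]
We show that $\R(F)\subseteq\N(F)$. By Lemma \ref{sandwich} this gives $\M(F)=\R(F)$, and then
\[\Cor_{L/F}\M(L)\subseteq\Cor_{L/F}\R(L)\subseteq\R(F)=\M(F).\]

Let $c\in\R(F)$. Over a finite subextension of $F^{(p)}$, the group $G$ is of inner type, $c=(a)$, and $t_G=\pm[A]$ for the Tits algebra $A$. By (F4), $a$ is a reduced norm of $A$ up to a $p$-th power. Hence over $F^{(p)}$ the class $c$ is a sum of corestrictions from finite extensions $L$ which split $A$. It remains to see that $\N(L)=L^*/L^{*p}$ for each such $L$.

Since $t_G$ vanishes over $L$, the group $G_L$ is the twist of the split group by a cocycle $\xi$ with values in the simply connected group. By (F3), every extension which kills the Rost invariant of $\xi$ splits $G$. Now apply Lemma \ref{kill}.
\end{proof}

\section{A corestriction lemma for algebras of degree $3$}

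The split group of type $E_8$ contains $\SL_9/\mu_3$ as a subgroup of maximal rank, with Rost multiplier $1$. Composing with the Rost invariant of $E_8$ gives an invariant
\[\rho:\HH^1(-,\SL_9/\mu_3)\to\HH^3(-,\mathbb Q/\mathbb Z(2)).\]
Let $x$ be a cocycle in $\SL_9/\mu_3$, with associated algebra $A_x$ of degree $9$. Let $z$ be a cocycle in $\mu_9$ representing $f\in F^*/F^{*9}$. The Rost invariant is compatible with twisting (\cite{Gi00}, Lemme 7), and that of $\SL_1(A_x)$ is cup product with $\pm[A_x]$. Therefore
\begin{equation}\label{twist}
\rho(zx)=\rho(x)\pm(f)\cup[A_x].
\end{equation}

The tensor product defines a homomorphism $\PGL_3\times\PGL_3\to\SL_9/\mu_3$. For algebras $B,D$ of degree $3$, write $\rho(B,D)$ for the value of $\rho$ on the image of $(B,D)$.

\begin{lemma}\label{tensor}
The class $\rho(B,D)$ depends only on $[B]+[D]$.
\end{lemma}

\begin{proof}
By \cite{Me16}, every normalized degree $3$ invariant of $\PGL_3$ over $F$ is $B\mapsto\kappa\cup[B]$ for a unique $\kappa\in F^*/F^{*3}$. So for fixed $D$ over $F$ we have
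\[\rho(B,D)=\rho(M_3,D)+\kappa(D)\cup[B].\]
The group $F^*/F^{*3}$ injects into the corresponding group of the function field of the Severi--Brauer variety of $D$. Hence $\kappa(D)=\kappa(M_3)$; call this class $\kappa$. The exchange of the two tensor factors is induced by an element of $\SL_9(\mathbb Q)$, so $\rho(M_3,D)=\rho(D,M_3)=\kappa\cup[D]$. Thus $\rho(B,D)=\kappa\cup([B]+[D])$.
\end{proof}

The next lemma concerns two algebras of degree $3$ which become isomorphic over a cubic extension. Informally, it says that the norm of the determinant of the isomorphism is a reduced norm.

\begin{lemma}\label{key}
Assume $\mu_3\subset F$, and let $\Gamma_F$ act continuously by even permutations on a set $\Sigma$ of three elements. Let $a,b:\Gamma_F\to\SL_3(\overline F)$ be continuous maps which are cocycles modulo $\mu_3$, and let $A$ be the algebra defined by $a$. Suppose that $g_r\in\SL_3(\overline F)$ and $u_{\gamma,r}\in\mu_3$ satisfy
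\[a_\gamma\,\gamma(g_r)\,b_\gamma^{-1}=u_{\gamma,r}\,g_{\gamma r}\qquad(\gamma\in\Gamma_F,\ r\in\Sigma).\]
Then $\Phi_\gamma=\prod_ru_{\gamma,r}$ is a cocycle, and its class in $F^*/F^{*3}$ is represented by a reduced norm of $A$.
\end{lemma}

\begin{proof}
Take a vector space with basis $(e_r)_{r\in\Sigma}$ and define
\[P_\gamma e_r=e_{\gamma r},\qquad U_\gamma e_r=u_{\gamma,r}e_{\gamma r},\qquad h(v\otimes e_r)=g_rv\otimes e_r.\]
Then $P$ is a cocycle in $\SL_3$ and $h\in\SL_9(\overline F)$. The hypothesis reads
\begin{equation}\label{cohomologous}
b_\gamma\otimes U_\gamma=h^{-1}(a_\gamma\otimes P_\gamma)\,\gamma(h).
\end{equation}
So $b\otimes U$ is a cocycle in $\SL_9/\mu_3$. It follows that $U$ is a cocycle in $\GL_3/\mu_3$, and that $\Phi=\det U$ is a cocycle.

Let $f\in F^*$ represent $\Phi$ and put $z_\gamma=\gamma(f^{1/9})/f^{1/9}$. Then $z^3=\Phi$, so $U'=z^{-1}U$ takes values in $\SL_3$ and is a cocycle modulo $\mu_3$. Both $a\otimes P$ and $b\otimes U'$ come from $\PGL_3\times\PGL_3$. By (\ref{cohomologous}), both define the algebra $M_3(A)$. Lemma \ref{tensor} therefore gives $\rho(a\otimes P)=\rho(b\otimes U')$. On the other hand, (\ref{cohomologous}) and (\ref{twist}) give
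\[\rho(a\otimes P)=\rho\bigl(z\cdot(b\otimes U')\bigr)=\rho(b\otimes U')\pm(f)\cup[A].\]
Hence $(f)\cup[A]=0$, and $f\in\Nrd(A^*)$ by (F4).
\end{proof}

\section{Groups of type $E_6$ over $k((t))$}

Let $K=k((t))$, $K^{nr}=K\otimes_k\overline k$ and $\Gamma=\Gamma_k$. Let $G$ be simply connected of type $E_6$ over $K$. Fix a finite extension $L/K$ with residue field $\ell$ and ramification index $e$. We must study $\Cor_{L/K}\M(L)$.

If $G$ is not essential over $L$, this group lies in $\N(K)\subseteq\M(K)$ by Lemmas \ref{sandwich} and \ref{inessential}. \textit{So we assume from now on that $G$ is essential over $L$, and hence over $K$.}

\subsection{Reduction to the residue field}

The quadratic extension which makes $G$ inner is unramified or trivial. Otherwise inertia would act on $Z$ by $-1$, and $\HH^2(K,Z)$ would vanish. By Steinberg's theorem $G$ then splits over $K^{nr}$. Thus $Z$ is defined over $k$, and
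\begin{equation}\label{split}
\HH^1(K,Z)=\HH^1(k,Z)\oplus\Hom_k(\mu_3,Z).
\end{equation}
Here $\eta:\mu_3\to Z$ corresponds to $\eta_*(t)$, where $(t)\in\HH^1(K,\mu_3)$. The second summand has order $3$ if $G$ is of inner type, and is zero otherwise.

\begin{lemma}\label{loop}
There are a $k$-group $G_0$ and a homomorphism $\theta:\mu_3\to\Gb_0$ such that $G$ is the twist of $G_0\times_kK$ by $\theta_*(t)$. Up to conjugacy over $\overline k$, one of the following holds:
\begin{itemize}
\item[(I)] $\theta$ is trivial;
\item[(II)] $\theta$ is the restriction of the coweight $\omega_4^\vee$;
\item[(III)] $\theta$ is the restriction of $\omega_1^\vee+\omega_6^\vee$.
\end{itemize}
Moreover $\Gb(L)\subseteq\Gb_0(\mathcal O_{L'})$, where $L'=L(t^{1/3})$.
\end{lemma}

\begin{proof}
We use Bruhat--Tits theory (\cite{BT}, \S5.1; \cite{Ti79}, \S\S2.6 and 3.5). The group $\Gamma$ fixes a point $x$ in the building of $G$ over $K^{nr}$. As $G$ is anisotropic over $K\otimes_k k^{(3)}$, this is the only point fixed by a Sylow pro-$3$ subgroup $\Gamma_3$. So $x$ is the barycenter of a facet whose vertices are permuted transitively by $\Gamma_3$.

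Let $O$ be the set of types of these vertices. It is a single vertex of the extended diagram or an orbit of the rotation of order $3$. The reductive quotient at $x$ has as its diagram the complement of $O$. It is anisotropic over $k^{(3)}$, so it has no component $A_1$. Hence $O$ is an end vertex, or $\{4\}$, or $\{0,1,6\}$. In a suitable apartment, $x$ is accordingly $0$, $\omega_4^\vee/3$ or $(\omega_1^\vee+\omega_6^\vee)/3$.

In each case $x$ becomes hyperspecial over $K'=K(t^{1/3})$. It defines a reductive model $\mathcal G$ of $G_{K'}$ over $\mathcal O_{K'}$, to which the semilinear action of $\mu_3$ extends. Let $G_0$ be the special fiber and $\theta$ the action of $\mu_3$ on it. Then $\theta$ is inner and is given by the coweight $\pm3x$. The sign does not matter, since these coweights are conjugate to their negatives. The group $\mu_3$ is linearly reductive and the scheme of isomorphisms is smooth, so $\mathcal G$ is equivariantly isomorphic to $G_0\times_k\mathcal O_{K'}$. This gives the description of $G$.

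Finally, $G_L$ is anisotropic, so the image of $x$ is the only Galois fixed point in the building over $L^{nr}$. It is therefore fixed by $\Gb(L)$. Its stabilizer in $\Gb(L')$ is $\Gb_0(\mathcal O_{L'})$.
\end{proof}

If $G=G_0\times_kK$ to begin with, then $x$ is the point attached to this model, and we are in case (I) with the given $G_0$.

Let $\Cb$ be the centralizer of $\theta$ in $\Gb_0$. Commutators of lifts to $G_0$ define a homomorphism $\epsilon:\Cb\to\Hom(\mu_3,Z)$. Its kernel is $\Cb^\circ$, because the centralizer $C$ of $\theta$ in the simply connected group $G_0$ is connected. Let $\delta_0$ be the connecting map of $G_0$. The group $\Cb\times_kK$ is a subgroup of $\Gb$. Writing out the twisted Galois action on a lift of $g\in\Cb(\ell)$ gives
\begin{equation}\label{formula}
\delta(g)=\delta_0(g)+\epsilon(g)_*(t)\ \in\ \HH^1\bigl(\ell((t)),Z\bigr).
\end{equation}

\begin{lemma}\label{reduction}
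We have $\Cor_{L/K}\M(L)\subseteq\M(K)$ provided that
\begin{equation}\label{goal}
\Cor_{\ell((t))/K}\,\delta(g)\in\M(K)\quad\text{for all }g\in\Cb(\ell).
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in\Gb(L)$. By Lemma \ref{loop}, the class $\delta(y)$ is unramified over $L'$.

If $3\mid e$, then $L'/L$ is unramified, so $\delta(y)\in\HH^1(\ell,Z)$. Its corestriction is $e\Cor_{\ell/k}\delta(y)=0$.

If $3\nmid e$, then $L'/L$ is totally ramified of degree $3$, and $y$ is a $\mu_3$-invariant point of $\Gb_0(\mathcal O_{L'})$. Its reduction $g$ lies in $\Cb(\ell)$. The element $yg^{-1}$ is congruent to $1$, so it has a unique lift to $G_0(\mathcal O_{L'})$ congruent to $1$. This lift is $\mu_3$-invariant, that is, it lies in $G(L)$. Hence $\delta(y)$ is the restriction of $\delta(g)$ to $L$, and its corestriction is $e\Cor_{\ell((t))/K}\delta(g)$.
\end{proof}

In case (I), statement (\ref{goal}) follows at once if $G_0$ satisfies $NP$ over $k$. We now prove (\ref{goal}) unconditionally in the other two cases.

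We fix a model of the split group $G_s$, namely the isometry group of the cubic form
\[\det x_0+\det x_1+\det x_2-\mathrm{tr}(x_0x_1x_2)\]
on triples of $3\times3$ matrices. It contains $(\SL_3^3/\mu_3)\rtimes\langle s\rangle$, where $\mu_3$ is embedded diagonally and $s$ is the cyclic shift. The element $s$ rotates the extended Dynkin diagram. The center of $G_s$ is $Z'/\mu_3$, where
\[Z'=\{(z_0,z_1,z_2)\in\mu_3^3: z_0z_1z_2=1\}.\]
In both remaining cases the centralizer of the standard $\theta$ in $\Gb_s$ is $\Cb_s=\Cb_s^\circ\rtimes\langle s\rangle$, and $\epsilon$ is onto.

When $G$ is of inner type, the pair $(G_0,\theta)$ is the twist of the split pair by a cocycle $\zeta\in Z^1(k,\Cb_s)$. We then write $\chi:\Gamma\to\langle s\rangle$ for the image of $\zeta$, and $E$ for the cubic \'etale algebra defined by $\chi$.

\subsection{Case (II): residual type $3A_2$}

Here $\Cb_s^\circ=\SL_3^3/Z'$. We prove the stronger statement that the groups $\delta(\Cb(\ell))$ are stable under corestriction. The proof does not use anisotropy, so we are free to extend $k$.

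\subsubsection*{Reduction to a cubic extension}

Write a class in $\HH^1(K,Z)$ as $c=c_0+\eta_*(t)$, using (\ref{split}). The preimage of $\epsilon^{-1}(\eta)$ in $G_0$ is a $C$-torsor. Let $Y_c$ be its twist by the central class $-c_0$. By (\ref{formula}), for any algebraic extension $k'/k$,
\[c\in\delta(\Cb(k'))\iff Y_c(k')\ne\emptyset.\]

Let $q\ne3$ be a prime. We claim that $Y_c$ has a point over $k^{(q)}$. The class $c_0$ dies over this field, which proves the claim if $\eta=0$. If $\eta\neq0$, then $G$ is of inner type. The cocycle $\zeta$ becomes trivial over $k^{(q)}$, since $\langle s\rangle$ and $Z'$ are $3$-groups and $\SL_3$ has trivial $\HH^1$. Then $s$ or $s^{-1}$ gives a point.

By (F6), $Y_c$ therefore has a $k$-point as soon as it has a point over $k^{(3)}$. Corestriction commutes with base change, so we may assume that $k$ is $3$-special. By transitivity we may then assume that $\ell/k$ is cyclic of degree $3$.

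Now $G$ is of inner type, so $\epsilon(g)$ is defined over $k$ and $\Cor\,\epsilon(g)_*(t)=0$. It remains to find $g'\in\Cb^\circ(k)$ with $\delta_0(g')=\Cor_{\ell/k}\delta_0(g)$.

\subsubsection*{Construction of $g'$}

Let $C^\sharp=\SL_3^3\rtimes\langle s\rangle$. It maps onto $\Cb_s$ with kernel $Z'$. Lift $\zeta$ to a continuous map $\tilde\zeta:\Gamma\to C^\sharp(\overline k)$. Let $\Sigma=\Gamma/\Gamma_\ell$. For $r\in\Sigma$ the element $\zeta_r\,r(g)\,\zeta_r^{-1}$ of $\Cb_s(\overline k)$ is well defined, and we choose a lift $g_r\in C^\sharp(\overline k)$. Then
\begin{equation}\label{u}
\tilde\zeta_\gamma\,\gamma(g_r)\,\tilde\zeta_\gamma^{-1}=u_{\gamma,r}\,g_{\gamma r}\qquad\text{with }u_{\gamma,r}\in Z'.
\end{equation}
The three elements $g_r$ have the same image $s^j$ in $\langle s\rangle$. Put $\Phi_\gamma=\prod_ru_{\gamma,r}$. Let $Z'_\chi$ denote $Z'$ with $\Gamma$ acting through $\chi$.

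We check that $\Phi$ is a cocycle in $Z'_\chi$. Write $\tilde\zeta_\gamma\,\gamma(\tilde\zeta_{\gamma'})=\beta\,\tilde\zeta_{\gamma\gamma'}$ with $\beta\in Z'$. Applying (\ref{u}) twice gives
\[(\gamma\cdot u_{\gamma',r})\,u_{\gamma,\gamma'r}=u_{\gamma\gamma',r}\cdot\beta\,s^j(\beta)^{-1}.\]
The last factor does not depend on $r$ and has order dividing $3$. It therefore disappears from the product over $\Sigma$.

Modulo the diagonal $\mu_3$, the family $(u_{\gamma,r})$ is the cocycle with values in $Z^\Sigma$ which corresponds to $\delta_0(g)$ under Shapiro's lemma. So the image of $\Phi$ in $\HH^1(k,Z)$ is $\Cor_{\ell/k}\delta_0(g)$.

Twisting by $\zeta$ gives an exact sequence
\[1\to Z'_\chi\to R_{E/k}\SL_1(B)\to\Cb^\circ\to1,\]
where $B$ has degree $3$ over $E$. The image of $\Phi$ in $\HH^1(k,R_{E/k}\SL_1(B))=E^*/\Nrd(B^*)$ is computed by restricting to $\ker\chi$ and taking coordinates. For $\gamma\in\ker\chi$, write $\tilde\zeta_\gamma=(\zeta^0_\gamma,\zeta^1_\gamma,\zeta^2_\gamma)$ and $g_r=(g_r^0,g_r^1,g_r^2)s^j$. The $i$-th coordinate of (\ref{u}) is
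\[\zeta^i_\gamma\,\gamma(g_r^i)\,(\zeta^{i'}_\gamma)^{-1}=u^i_{\gamma,r}\,g^i_{\gamma r},\]
where $i'$ is the index which $s^j$ moves to $i$. By Lemma \ref{key}, the $i$-th coordinate of $\Phi$ is a reduced norm of the algebra defined by $\zeta^i$. Hence the image of $\Phi$ is trivial, and $\Phi$ is the coboundary of some $g'\in\Cb^\circ(k)$. Projecting to $Z$ gives $\delta_0(g')=\Cor_{\ell/k}\delta_0(g)$, as required.

\subsection{Case (III): residual type $D_4$}

Here $\Cb_s^\circ$ is a Levi subgroup of type $D_4$, with a central torus of rank $2$ containing the image of $\theta$. The element $s$ acts by triality on the derived subgroup, and fixes no nonzero character of the central torus. We prove that $\M(K)=\R(K)$. This implies (\ref{goal}) by Lemma \ref{sandwich}.

\subsubsection*{Unramified classes}

Let $c\in\R(K)\cap\HH^1(k,Z)$. We show that $c\in\N(K)$, and by Lemma \ref{sandwich} we may extend the constants to $k^{(3)}$. Then $G$ is of inner type. Also $\chi\neq1$, since otherwise the central torus of $\Cb^\circ$ would be a split torus in $\Gb$.

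The standard $\theta$ lifts to $G_s$, because $\omega_1^\vee+\omega_6^\vee$ lies in the coroot lattice. The commutator of this lift with a lift of $\zeta$ is given by $\chi$. Hence
\[t_G=t_{G_0}\pm\chi\cup(t).\]
Taking the residue of $c\cup t_G=0$ gives $c\cup\chi=0$, so $c$ is a norm from $E$.

Over $E$ the cocycle $\zeta$ takes values in $\Cb_s^\circ$. It is trivial there, because a split reductive group of type $D_4$ has trivial $\HH^1$ over a $3$-special field. Then $\theta$ factors through a split torus, so $\theta_*(t)$ is trivial as well. Thus $G$ splits over the compositum $KE$, and $c\in\N(K)$.

\subsubsection*{A ramified class}

We return to the original field $k$. If $G$ is of outer type, we are done by (\ref{split}). If it is of inner type, it suffices by (\ref{split}) and (\ref{formula}) to find a $k$-point of $\Cb$ outside $\Cb^\circ$.

Let $S$ be the center of $\Cb^\circ$. It is a torus split by the cyclic cubic field $E$. Let $D$ be the derived subgroup, which is simply connected of type ${}^3D_4$. Over $E$, the three $8$-dimensional representations of $D$ occur as weight spaces of $S$ in the Lie algebra of $G_0$. So the Tits class of $D$ dies over $E$. Being $2$-torsion, it is trivial.

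The group $\Cb/S$ is the subgroup of index $2$ in $\Aut(D)$. By (F7) it has a $k$-point $\varphi$ outside the identity component. The fiber of $\Cb$ over $\varphi$ is an $S$-torsor $Y$, and we must show that $Y$ is trivial.

Let $S'=\Cb^\circ/D$. The isogeny $S\to S'$ has degree $4$, and $\HH^1(k,S)$ is killed by $3$. So it is enough to show that the $S'$-torsor induced by $Y$ is trivial. This torsor is a non-identity component of $\Cb/D$. The latter group is the twist of $S'\rtimes\langle s\rangle$ by a cocycle $\xi\in Z^1(k,S')$, so the class of that component is $\pm(1-s^{\pm1})\xi$. Now $S'$ is isomorphic to the norm one torus of $E/k$, with $s$ acting as a generator of the Galois group. Hence $1-s^{\pm1}$ factors through $R_{E/k}\mathbb G_m$, and it kills $\xi$ by Hilbert's Theorem 90. Thus $Y$ is trivial, and $\M(K)=\R(K)$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
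We have reduced to the case where $G$ is essential over $L$. If $G$ is not defined over $k$, it falls under case (II) or (III), where (\ref{goal}) holds. If $G=G_0\times_kK$, it falls under case (I), where (\ref{goal}) follows from the hypothesis on $G_0$. Lemma \ref{reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iterated}]
By Theorem \ref{cd3}(b), Theorem \ref{main} and induction on $r$, every simply connected group of type $E_6$ over $K$ satisfies $NP$. The same holds over every finite extension of $K$, since such a field has the same form as $K$. By Lemma \ref{translate}, the norm principle holds for the envelopes of these groups. It holds for the envelopes of the other allowed types by (\cite{BM}, Thm 1.1). Finally, the norm principle for a reductive group follows from the norm principle for envelopes of its absolutely simple factors (\cite{BM}, Prop 5.2).
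\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} P. Barquero and A. Merkurjev, Norm principle for reductive algebraic groups, \textit{Algebra, arithmetic and geometry (Mumbai, 2000)}, Tata Inst. Fund. Res. Stud. Math. \textbf{16} (2002), 123--137.
\bibitem{BR} H. Bermudez and A. Ruozzi, Degree 3 cohomological invariants of split simple groups that are neither simply connected nor adjoint, \textit{J. Ramanujan Math. Soc.} \textbf{29} (2014), 465--481.
\bibitem{Bh} N. Bhaskhar, On Serre's injectivity question and norm principle, \textit{Comment. Math. Helv.} \textbf{91} (2016), 145--161.
\bibitem{BCM} N. Bhaskhar, V. Chernousov and A. Merkurjev, The norm principle for type $D_n$ groups over complete discretely valued fields, \textit{Trans. Amer. Math. Soc.} \textbf{372} (2019), 97--117.
\bibitem{BT} F. Bruhat and J. Tits, Groupes r\'eductifs sur un corps local II, \textit{Publ. Math. IH\'ES} \textbf{60} (1984), 5--184.
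\bibitem{Ga} S. Garibaldi, The Rost invariant has trivial kernel for quasi-split groups of low rank, \textit{Comment. Math. Helv.} \textbf{76} (2001), 684--711.
\bibitem{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \textit{Cohomological invariants in Galois cohomology}, University Lecture Series \textbf{28}, AMS, 2003.
\bibitem{GP} S. Garibaldi and H. P. Petersson, Outer automorphisms of algebraic groups and a Skolem--Noether theorem for Albert algebras, \textit{Doc. Math.} \textbf{21} (2016), 917--954.
\bibitem{GQ} S. Garibaldi and A. Qu\'eguiner-Mathieu, Restricting the Rost invariant to the center, \textit{St. Petersburg Math. J.} \textbf{19} (2008), 197--213.
\bibitem{Gi97} P. Gille, La $R$-\'equivalence sur les groupes alg\'ebriques r\'eductifs d\'efinis sur un corps global, \textit{Publ. Math. IH\'ES} \textbf{86} (1997), 199--235.
\bibitem{Gi00} P. Gille, Invariants cohomologiques de Rost en caract\'eristique positive, \textit{$K$-Theory} \textbf{21} (2000), 57--100.
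\bibitem{Gi01} P. Gille, Cohomologie galoisienne des groupes quasi-d\'eploy\'es sur des corps de dimension cohomologique $\le2$, \textit{Compositio Math.} \textbf{125} (2001), 283--325.
\bibitem{KLST} M.-A. Knus, T. Y. Lam, D. B. Shapiro and J.-P. Tignol, Discriminants of involutions on biquaternion algebras, \textit{Proc. Sympos. Pure Math.} \textbf{58.2} (1995), 279--303.
\bibitem{Me96} A. Merkurjev, A norm principle for algebraic groups, \textit{St. Petersburg Math. J.} \textbf{7} (1996), 243--264.
\bibitem{Me16} A. Merkurjev, Degree three cohomological invariants of semisimple groups, \textit{J. Eur. Math. Soc.} \textbf{18} (2016), 657--680.
\bibitem{MS82} A. Merkurjev and A. Suslin, $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism, \textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{46} (1982), 1011--1046.
\bibitem{MS10} A. Merkurjev and A. Suslin, Motivic cohomology of the simplicial motive of a Rost variety, \textit{J. Pure Appl. Algebra} \textbf{214} (2010), 2017--2026.
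\bibitem{PPS} R. Parimala, R. Preeti and V. Suresh, Local-global principle for reduced norms over function fields of $p$-adic curves, \textit{Compositio Math.} \textbf{154} (2018), 410--458.
\bibitem{Sc} F. Scavia, The norm principle for extended Clifford groups, arXiv:2609.30607 (2026).
\bibitem{Ti66} J. Tits, Classification of algebraic semisimple gro
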